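\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\dv}{\mathbf}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\tP}{\tilde P}
\newcommand{\tH}{\tilde H}
\newcommand{\tI}{\tilde I}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}
\title{Strong Converse for Multi-Encoder Hypothesis Testing Against Conditional Independence and for Source Coding under Logarithmic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the strong converse for distributed testing against conditional independence with any number of sensors whose observations are independent given those of the detector. For every such finite-alphabet source, the Type I error tends to one outside the rate-exponent region. It does so exponentially fast if the observation channels are positive, and also for nonsingular vector Gaussian sources. The strong converses for the CEO problem and for two-encoder source coding under logarithmic loss follow, the latter for arbitrary pairs of finite-alphabet sources. The general proof uses the density Hales--Jewett theorem. We show that the difficulty is inherent: any rate of convergence for this class of problems is also a parallel repetition bound for multiplayer games.
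\end{abstract}

\section{Introduction}

In the detection system studied here, $K$ sensors observe memoryless strings $Y_1^n,\ldots,Y_K^n$. They describe them separately, at rates $R_1,\ldots,R_K$, to a detector that holds $(X^n,Y_0^n)$. The detector chooses between
\begin{equation}\label{hyp}
\begin{aligned}
H_0&:\ P_{X,Y_0,Y_1,\ldots,Y_K},\\
H_1&:\ P_{Y_0}P_{X|Y_0}P_{Y_1,\ldots,Y_K|Y_0}.
\end{aligned}
\end{equation}
It must keep the probability of wrongly rejecting $H_0$ (Type I error) below a level $\epsilon$. Subject to this, the probability of wrongly accepting $H_0$ (Type II error) should decay with the largest possible exponent $E$.

Ahlswede and Csisz\'ar~\cite{AC86} solved the case $K=1$ with constant $Y_0$. They also proved a \emph{strong converse}: as in Stein's lemma, the answer is the same for all $\epsilon\in(0,1)$. Rahman and Wagner~\cite{RW12} gave inner and outer bounds for general $K$. Zaidi and Estella Aguerri~\cite{ZE19} (see also~\cite{Z21}) showed that the Quantize-Bin-Test scheme of~\cite{RW12} is optimal, for discrete memoryless (DM) and vector Gaussian sources, when
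\begin{equation}\label{markov}
P_{Y_1,\ldots,Y_K|X,Y_0}=\prod_{k=1}^K P_{Y_k|X,Y_0}.
\end{equation}
Their region is defined by letting $\epsilon\to0$, so their converse does not exclude a larger exponent at a fixed level. The same gap is present in the results of Courtade and Weissman~\cite{CW14} on which they build, namely the solutions of the Chief Executive Officer (CEO) problem and of the two-encoder source coding problem under logarithmic loss.

Strong converses for distributed tests are known at zero rate~\cite{SP92}, over a noisy link~\cite{SG20}, and along a line of relays~\cite{CZT19,HWS22}. The usual tools are blowing-up~\cite{AC86}, reverse hypercontractivity~\cite{LHV20} and change of measure~\cite{TW20}. With several separate encoders at positive rates, one must also keep the auxiliary variables of different encoders conditionally independent. To our knowledge, the strong converse for~\eqref{hyp}--\eqref{markov} was not known for any $K\ge2$.

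In this paper we prove it for every $K$ and every finite-alphabet source satisfying~\eqref{markov} (Theorem~\ref{thm:main}), and deduce it for both problems of~\cite{CW14} (Corollary~\ref{cor}). The convergence is exponential for positive observation channels (Theorem~\ref{thm:exp}) and for vector Gaussian sources (Theorem~\ref{thm:gauss}). Finally, an exponential bound for all sources satisfying~\eqref{markov} would imply the parallel repetition conjecture for multiplayer games (Theorem~\ref{thm:game}).

\subsection{Notation}

Logarithms are in base $2$. We write $\mc K=\{1,\ldots,K\}$, $\dv R=(R_1,\ldots,R_K)$, and $Y_{\mc S}=(Y_k)_{k\in\mc S}$ for $\mc S\subseteq\mc K$. For a set $T$ of times, $Z_T$ and $Y_{k,T}$ are substrings, and $Z_{-i}$ is the string without its $i$th letter. Throughout, $Z=(X,Y_0)$, its pmf is $p$, its support is $\mc Z$, and $W_k=P_{Y_k|Z}$. Letters of probability zero are removed from all alphabets. Quantities with a tilde, such as $\tE,\tH,\tI$, are computed under a second law $\tP$. Conditional divergences are averaged under their first argument. Averaging over randomly chosen sets of times is denoted by $\avg$.

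\section{Problem Formulation}

A scheme of length $n$ consists of encoders $M_k=\phi_k(Y_k^n)$, $k\in\mc K$, and of a set of values of $(M_{\mc K},X^n,Y_0^n)$ on which the detector accepts $H_0$. The letters are i.i.d.\ under both hypotheses in~\eqref{hyp}, and~\eqref{markov} is assumed. The law under $H_0$ is denoted by $P$. Rates and exponents are non-negative.

\begin{definition}
Let $\alpha_n(\dv R,E)$ be the supremum of the probability of acceptance under $H_0$, over all schemes in which $M_k$ takes at most $2^{nR_k}$ values and the Type II error is at most $2^{-nE}$. The region $\mc R_{\mathrm{HT},\epsilon}$ is the closure of the set of $(\dv R,E)$ with $\alpha_n(\dv R,E)\ge1-\epsilon$ for all large $n$. Also, $\mc R_{\mathrm{HT}}=\bigcap_{\epsilon>0}\mc R_{\mathrm{HT},\epsilon}$.
\end{definition}

\section{Discrete Memoryless Case}

Let all alphabets be finite. By~\cite[Theorem 1]{ZE19}, $\mc R_{\mathrm{HT}}$ consists of the tuples that satisfy, for all $\mc S\subseteq\mc K$,
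\begin{equation}\label{region}
E\le I(U_{\mc S};X|Y_0,Q)+\sum_{k\notin\mc S}\big(R_k-I(Y_k;U_k|Z,Q)\big)
\end{equation}
for some joint law $P_QP_{Z,Y_{\mc K}}\prod_kP_{U_k|Y_k,Q}$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $K\ge1$, every finite-alphabet source satisfying~\eqref{markov}, and every $(\dv R,E)\notin\mc R_{\mathrm{HT}}$,
\[
\lim_{n\to\infty}\alpha_n(\dv R,E)=0.
\]
Hence $\mc R_{\mathrm{HT},\epsilon}$ is given by~\eqref{region} for every $\epsilon\in(0,1)$.
\end{theorem}

\begin{theorem}\label{thm:exp}
Suppose in addition that $W_k(y|z)>0$ for all $k,y,z$. Then for every $(\dv R,E)\notin\mc R_{\mathrm{HT}}$ there is $c>0$ such that $\alpha_n(\dv R,E)\le2^{-cn}$ for all large $n$.
\end{theorem}

\begin{proof}
Both theorems are proved in Sections~\ref{sec:main}--\ref{sec:add}.
\end{proof}

\begin{remark}
The converses of~\cite{WA08,CW14,ZE19} take $Q=Z_{-i}$, because this makes the messages independent given $(Z_i,Q)$. That choice does not survive a change of measure in the manner of~\cite{TW20}. An event of probability $1/2$ can fix the parity of $Z^n$, and then $Z_{-i}$ determines $Z_i$. It can also couple the messages. We replace each message by a string of samples from local posterior laws, and decouple these strings by the wringing method of Dueck and Ahlswede~\cite{D81,A82}. Revealing a few random letters stabilizes the posteriors, as in~\cite{M08}. We then vary $Z^n$ along a combinatorial line rather than in one coordinate. The idea of embedding one round of a distributed problem in such a line is due to Verbitsky~\cite{V96}.
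\end{remark}

We next state the consequences for source coding. Recall from~\cite{CW14} that the two-encoder rate-distortion region of a pair $(Y_1,Y_2)$ under logarithmic loss is given by
\begin{equation}\label{BT}
\begin{aligned}
\textstyle\sum_{k\in\mc S}R_k&\ge I(Y_{\mc S};U_{\mc S}|U_{\mc S^c},Q),&&\mc S\subseteq\{1,2\},\\
\Delta_k&\ge H(Y_k|U_1,U_2,Q),&&k=1,2,
\end{aligned}
\end{equation}
with auxiliary variables as in~\eqref{region}.

\begin{corollary}\label{cor}
Consider any sequence of codes with rates at most $\dv R$.

i) (CEO problem.) Assume~\eqref{markov}, and let the decoder compute a pmf $q$ on $\mc X^n$ from $(M_{\mc K},Y_0^n)$. If $\Delta\le H(X|Y_0)$ and $(\dv R,H(X|Y_0)-\Delta)\notin\mc R_{\mathrm{HT}}$, then
\[
P\{-\log q(X^n)\le n\Delta\}\to0 .
\]

ii) (Two-encoder source coding.) Let $(Y_1,Y_2)$ be any finite-alphabet pair, and let the decoder compute pmfs $q_{k,i}$ on $\mc Y_k$ from $(M_1,M_2)$. If $(R_1,R_2,\Delta_1,\Delta_2)$ is outside the region~\eqref{BT}, then
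\[
P\Big\{-\sum_{i=1}^n\log q_{k,i}(Y_{k,i})\le n\Delta_k,\ k=1,2\Big\}\to0 .
\]
\end{corollary}

\begin{proof}
See Section~\ref{sec:cor}.
\end{proof}

The case $\Delta=0$ of part i) is the strong converse for lossless recovery of $X^n$ from conditionally independent observations.

Our proof of Theorem~\ref{thm:main} gives a very slow rate of convergence. The next result shows what an improvement would entail. In a $K$-player game $\mc G$, questions $(q_1,\ldots,q_K)$ are drawn from a pmf on a finite set. Player $k$ sees $q_k$ and answers from a finite set, and a fixed rule decides whether the players win. Let $\mathrm{val}(\mc G^n)$ be the largest probability of winning all of $n$ independent copies, when each player sees all of its own questions at once.

\begin{theorem}\label{thm:game}
Let $K\ge2$ and $\mathrm{val}(\mc G)<1$. There are a finite-alphabet $K$-sensor source satisfying~\eqref{markov} and a tuple $(\dv R,E)\notin\mc R_{\mathrm{HT}}$ such that $\mathrm{val}(\mc G^n)\le2\alpha_n(\dv R,E)$ for all large $n$.
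\end{theorem}

\begin{proof}
See Section~\ref{sec:game}.
\end{proof}

\begin{remark}
Thus Theorem~\ref{thm:main} contains Verbitsky's theorem~\cite{V96} that $\mathrm{val}(\mc G^n)\to0$. Exponential decay is Raz's theorem~\cite{R98} for $K=2$. For general games with $K\ge3$ it is, as far as we know, open; see~\cite{DHVY17}. Removing the positivity assumption from Theorem~\ref{thm:exp} would settle that question, and we do not achieve this.
\end{remark}

\section{Memoryless Vector Gaussian Case}

Now let $(X,Y_0,Y_1,\ldots,Y_K)$ be jointly Gaussian vectors under $H_0$, satisfying~\eqref{markov}. Complex vectors are regarded as real vectors of twice the dimension, and $Y_0$ may be absent. Write $\mc R_{\text{VG-HT},\epsilon}$ and $\mc R_{\text{VG-HT}}$ for the regions of Definition~1. The region $\mc R_{\text{VG-HT}}$ is again described by~\eqref{region}, and it is evaluated in log-determinant form in~\cite[Theorem 2]{ZE19}.

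\begin{theorem}\label{thm:gauss}
Assume that the joint covariance matrix is nonsingular. For every $(\dv R,E)\notin\mc R_{\text{VG-HT}}$ there is $c>0$ such that $\alpha_n(\dv R,E)\le2^{-cn}$ for all large $n$. In particular, $\mc R_{\text{VG-HT},\epsilon}=\mc R_{\text{VG-HT}}$ for every $\epsilon\in(0,1)$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:gauss}.
\end{proof}

\section{Proofs}

We use two standard facts. First, let $D=D(\tP\|P)$. By the chain rule and data processing, every conditional divergence between $\tP$ and $P$ is at most $D$. If $A_1,\ldots,A_t$ are independent given $B$ under $P$, then moreover
\begin{equation}\label{tc}
\begin{aligned}
\textstyle\sum_j\tH(A_j|B)&\le\tH(A_1,\ldots,A_t|B)+D,\\
\textstyle\sum_jD(\tP_{A_j|B}\|P_{A_j|B})&\le D.
\end{aligned}
\end{equation}
Second, Han's inequality~\cite{H78} states that for any random variables and a uniformly random $b$-subset $T$ of $\{1,\ldots,t\}$,
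\begin{equation}\label{han}
\avg H(A_T|A_{T^c},B)\le\tfrac bt H(A^t|B)\le\avg H(A_T|B).
\end{equation}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:exp}}\label{sec:main}

\subsubsection{Converse part}
For a pmf $\lambda$ on the subsets of $\mc K$, put $\mu_k=\sum_{\mc S\not\ni k}\lambda_{\mc S}$ and
\begin{equation}\label{psi}
\psi=\min\Big\{\sum_{\mc S}\lambda_{\mc S}H(X|U_{\mc S},Y_0)+\sum_k\mu_kI(Y_k;U_k|Z)\Big\},
\end{equation}
where the minimum is over independent test channels $P_{U_k|Y_k}$. For fixed posteriors $P_{Y_k|U_k}$ and fixed other channels, the objective is affine in $P_{U_k}$, which is subject to $|\mc Y_k|$ linear constraints. So the minimum is attained with $|\mc U_k|\le|\mc Y_k|$.

For given encoders, let $F$ be the random variable
\[
F=-\sum_{\mc S}\lambda_{\mc S}\log P(X^n|M_{\mc S},Y_0^n)-\sum_k\mu_k\log P(M_k|Z^n).
\]
The weak converse amounts to $\Ex F\ge n\psi$. We prove a bound on the lower tail.

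\begin{proposition}\label{prop:tail}
Fix $\lambda$ and $\gamma_0>0$. Uniformly over all encoders,
(a) $P\{F\le n(\psi-\gamma_0)\}\to0$, and
(b) the convergence is exponential if all $W_k$ are positive.
\end{proposition}

Let $(\dv R,E)\notin\mc R_{\mathrm{HT}}$. Since $Q$ convexifies~\eqref{region}, separation gives $\lambda$ and $\delta>0$ with
\begin{equation}\label{sep}
H(X|Y_0)-E+\textstyle\sum_k\mu_kR_k\le\psi-4\delta .
\end{equation}
Take a scheme as in the definition of $\alpha_n(\dv R,E)$. On its acceptance event, outside a set of exponentially small probability, we have for all $\mc S$
\begin{align*}
P(X^n|M_{\mc K},Y_0^n)&\ge2^{n(E-\delta)}P(X^n|Y_0^n),\\
P(X^n|Y_0^n)&\ge2^{-n(H(X|Y_0)+\delta)},\\
P(M_{\mc S^c}|M_{\mc S},Y_0^n)&\ge2^{-n(\sum_{k\notin\mc S}R_k+\delta)}.
\end{align*}
Indeed, where the first inequality fails, the likelihood ratio of $H_0$ to $H_1$ is below $2^{n(E-\delta)}$. This part of the acceptance event therefore has probability at most $2^{-n\delta}$. The second inequality is Chernoff's bound, and the third follows by counting messages. By~\eqref{markov},
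\begin{multline*}
P(X^n|M_{\mc S},Y_0^n)\prod_{k\notin\mc S}P(M_k|Z^n)\\
=P(X^n|M_{\mc K},Y_0^n)\,P(M_{\mc S^c}|M_{\mc S},Y_0^n).
\end{multline*}
Taking logarithms, averaging with $\lambda$ and using~\eqref{sep}, we get $F\le n(\psi-\delta)$. Proposition~\ref{prop:tail} now gives both bounds on $\alpha_n$. As $\mc R_{\mathrm{HT}}$ is closed, it follows that $\mc R_{\mathrm{HT},\epsilon}\subseteq\mc R_{\mathrm{HT}}$.

\subsubsection{Direct part}
The inclusion $\mc R_{\mathrm{HT}}\subseteq\mc R_{\mathrm{HT},\epsilon}$ holds by definition. \qed

\subsection{Proof of Proposition~\ref{prop:tail}}\label{sec:tail}

We reduce the problem to one with an additive loss. Let $\mc V$ be a finite set, let $d:\mc Z\times\mc V^K\to[0,\infty)$, and put
\[
\psi_d=\min\Big\{\Ex\,d(Z,V_{\mc K})+\sum_k\mu_kI(Y_k;V_k|Z)\Big\},
\]
where the minimum is over independent channels from $\mc Y_k$ to $\mc V$. Call a law $P$ of $(Z^N,Y_{\mc K}^N,V_{\mc K}^N)$ \emph{local} if the source is i.i.d.\ and the strings $V_k^N$ are produced from $Y_k^N$ by $K$ independent channels. These channels need not be memoryless. For $\tP\ll P$ put
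\[
\mc L(\tP)=\frac1N\Big[\sum_{i=1}^N\tE\,d(Z_i,V_{\mc K,i})+\sum_k\mu_k\tI(Y_k^N;V_k^N|Z^N)\Big].
\]

\begin{proposition}\label{prop:add}
Fix a finite-alphabet source satisfying~\eqref{markov}, a loss $d$, and $\gamma>0$. The constants below do not depend on the local law $P$ or on $\tP$.

(a) For every $D_0$ there is $N_0$ such that $\mc L(\tP)\ge\psi_d-\gamma$ whenever $N\ge N_0$ and $D(\tP\|P)\le D_0$.

(b) If all $W_k$ are positive, there is $\Lambda$, independent of $N$, with the following property. If changing one letter $z_i$ changes $\log(\tP/P)$ by at most $\delta$, then
\[
\mc L(\tP)\ge\psi_d-\gamma-\Lambda\big(\delta+D(\tP\|P)/N\big).
\]
\end{proposition}

This is proved in Section~\ref{sec:add}. In the present subsection, the constants in $O(\cdot)$ depend only on the source.

\emph{Step 1: change of measure.}
For part (a), suppose that the event $G=\{F\le n(\psi-\gamma_0)\}$ has probability at least $\epsilon>0$, and let $\tP=P(\cdot|G)$. Then $D:=D(\tP\|P)\le\log(1/\epsilon)$.

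For part (b), let $\tP=2^{-\theta F}P/\Xi$, where $\Xi=\Ex\,2^{-\theta F}$ and $\theta>0$ is small. By Jensen's inequality,
\[
\theta\,\tE F+D=-\log\Xi\le\theta\,\Ex F=O(\theta n).
\]
Since $F\ge0$, this gives $D=O(\theta n)$.

In both cases $\tE F\ge n\Gamma$, where
\[
n\Gamma=\sum_{\mc S}\lambda_{\mc S}\tH(X^n|M_{\mc S},Y_0^n)+\sum_k\mu_k\tH(M_k|Z^n).
\]
We show, for every small $\gamma>0$, that
\begin{equation}\label{goal}
\Gamma\ge\psi-O(\gamma)
\end{equation}
when $n$ is large and, in case (b), $\theta$ is small. Choose $\gamma$ so that this error is at most $\gamma_0/2$. In case (a), \eqref{goal} then contradicts the definition of $G$. In case (b), it gives $\Xi\le2^{-\theta n(\psi-\gamma_0/2)}$, and Markov's inequality bounds the tail by $2^{-\theta\gamma_0n/2}$.

\emph{Step 2: blocks.}
The value of~\eqref{psi} for the source formed by blocks of $b$ letters is at least $b\psi$. This is the argument of~\cite{WA08,CW14}. For independent channels from $Y_k^b$ to $U_k$,
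\begin{align*}
H(X^b|U_{\mc S},Y_0^b)&\ge\textstyle\sum_jH(X_j|U_{\mc S},Y_{0,j},Z_{-j}),\\
I(Y_k^b;U_k|Z^b)&\ge\textstyle\sum_jI(Y_{k,j};U_k|Z_j,Z_{-j}),
\end{align*}
and given $Z_{-j}$ the $U_k$ are outputs of independent test channels with inputs $Y_{k,j}$.

\emph{Step 3: local outputs.}
Let $b,r,N,s$ be integers with $s+Nb\le n/2$. Choose uniformly at random disjoint sets of times $J,T_1,\ldots,T_N$, with $|J|=s$ and $|T_i|=b$. Put $L=\bigcup_iT_i$, $M_k^+=(M_k,Y_{k,J})$ and $A_{k,i}=(M_k^+,Y_{k,L\setminus T_i})$. Define two posterior laws of $Z_{T_i}$, both computed under $P$:
\begin{align*}
\sigma_{k,i}&=P(Z_{T_i}=\cdot\mid A_{k,i},Z_{T_i^c}),\\
\sigma'_{k,i}&=P(Z_{T_i}=\cdot\mid M_k^+,Z_{T_i^c}).
\end{align*}
Let $V_{k,i}$ consist of $r$ samples from $\sigma_{k,i}$. All samples are drawn independently given the source, by the same rule under $P$ and $\tP$.

Since $A_{k,i}$ contains $Y_{k,L\setminus T_i}$, the law $\sigma_{k,i}$ depends on $Z_{T_i^c}$ only through $Z_{L^c}$. Therefore, given the sets and $Z_{L^c}$, the law of $(Z_L,Y_{\mc K,L},V_{\mc K}^N)$ under $P$ is local for the block source. Let $\bar{\mc L}$ be the value of $\mc L$ at the corresponding conditional law under $\tP$, averaged over the sets and over $Z_{L^c}\sim\tP$. We now choose the loss and bound $\bar{\mc L}$ from above.

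\emph{Step 4: the loss.}
By~\eqref{markov}, the posterior of $Z_{T_i}$ given $(A_{\mc S,i},Z_{T_i^c})$ under $P$ is proportional to
\begin{equation}\label{bayes}
p^b(z)\prod_{k\in\mc S}\frac{\sigma_{k,i}(z)}{p^b(z)} .
\end{equation}
Conditioning on $Y_{0,T_i}$ gives a posterior $\pi_{\mc S}$ of $X_{T_i}$. Let $\hat\pi_{\mc S}$ be given by the same formula, with each $\sigma_{k,i}$ replaced by the empirical law of its samples; it is arbitrary if the normalizer vanishes. Set
\[
d=-\sum_{\mc S}\lambda_{\mc S}\log\big((1-\gamma)\hat\pi_{\mc S}(X_{T_i})+\gamma|\mc X|^{-b}\big).
\]
This is a function of $(Z_{T_i},V_{\mc K,i})$ that does not depend on the encoders, and it is bounded uniformly in $r$.

The normalizer of $\pi_{\mc S}$ is at least $p^b(Z_{T_i})\prod_k\sigma_{k,i}(Z_{T_i})$. In case (a), $\tP\{\sigma_{k,i}(Z_{T_i})\le t\}\le t|\mc Z|^b/\epsilon$ for all $t>0$. In case (b), $\sigma_{k,i}$ is bounded below by a positive constant. The law of large numbers thus gives $\hat\pi_{\mc S}-\pi_{\mc S}\to0$ in $\tP$-probability as $r\to\infty$, uniformly in $n,N,s,\theta$ and the encoders. Fix $r$ so large that
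\[
\tE\,d\le\textstyle\sum_{\mc S}\lambda_{\mc S}\,\tE[-\log\pi_{\mc S}(X_{T_i})]+O(\gamma).
\]
A cross entropy is an entropy plus a divergence. Dropping some conditioning from the entropy and using~\eqref{han}, we obtain
\begin{align}
\avg\tE\,d&\le\sum_{\mc S}\lambda_{\mc S}\avg\tH(X_{T_i}|M_{\mc S},X_{T_i^c},Y_0^n)+e_1+O(\gamma)\nonumber\\
&\le\frac bn\sum_{\mc S}\lambda_{\mc S}\tH(X^n|M_{\mc S},Y_0^n)+e_1+O(\gamma),\label{loss}
\end{align}
where
\[
e_1=\max_{\mc S}\avg D\big(\tP_{Z_{T_1}|A_{\mc S,1},Z_{T_1^c}}\,\big\|\,P_{Z_{T_1}|A_{\mc S,1},Z_{T_1^c}}\big).
\]

\emph{Step 5: the information terms.}
We have
\begin{multline*}
\tI(Y_{k,L};V_k^N|Z^n)\le\tI(Y_{k,L};M_k^+|Z^n)\\
+\tI(Y_{k,L};V_k^N|M_k^+,Z^n).
\end{multline*}
For fixed $J$, subadditivity, \eqref{han} and~\eqref{tc} bound the average of the first term over $L$ by
\begin{multline*}
\frac{Nb}{n-s}\Big[\sum_{j\notin J}\tH(Y_{k,j}|Z^n)-\tH(Y_{k,J^c}|M_k^+,Z^n)\Big]\\
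\le\frac{Nb}{n-s}\big[\tH(M_k|Z^n)+s\log|\mc Y_k|+D\big].
\end{multline*}
For the second term, compare the conditional law of $V_k^N$ with that of samples from the $\sigma'_{k,i}$, which are functions of $(M_k^+,Z^n)$. This bounds the term by $r\sum_i\tE D(\sigma_{k,i}\|\sigma'_{k,i})$. Put
\[
e_2=\textstyle\sum_k\avg\tE D(\sigma_{k,1}\|\sigma'_{k,1}).
\]
With~\eqref{loss} and $\tH(M_k|Z^n)=O(n)$, we arrive at
\begin{equation}\label{master}
\bar{\mc L}\le b\Gamma+e_1+re_2+O\big(\gamma+b(s+D)/n\big).
\end{equation}

\emph{Step 6: conclusion in case (a).}
Take $b\ge(1+\log(1/\epsilon))/\gamma$, so that $e_1\le D\le\gamma b$. Fix $r$ and $d$ as in Step 4. Then take $N\ge2$ from Proposition~\ref{prop:add}(a) for the block source, with $D_0=\log(1/\epsilon)/\gamma$. The divergence conditioned on the value of $Z_{L^c}$ is at most $D_0$ with $\tP$-probability at least $1-\gamma$. Also $\mc L\ge0$, and $\psi_d\ge b\psi$ by Step 2, because a cross entropy is at least the entropy. Hence
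\[
\bar{\mc L}\ge(1-\gamma)(b\psi-\gamma).
\]
It remains to choose $s$. The function
\[
u(s)=\textstyle\sum_k\avg H(Z_{T_1}|M_k,Y_{k,J},Z_{T_1^c})
\]
is non-increasing and bounded by $Kb\log|\mc Z|$. Since $\tP\le P/\epsilon$,
\[
\epsilon\,e_2\le u(s)-u(s+(N-1)b).
\]
By telescoping, some $s$ bounded independently of $n$ gives $re_2\le\gamma$. For large $n$, \eqref{master} yields~\eqref{goal}.

\emph{Step 7: conclusion in case (b).}
Take $b=1$, and fix $r$, $d$ and the constant $\Lambda$ of Proposition~\ref{prop:add}(b). View $F$ as a function of $(z^n,m_{\mc K})$. By positivity, changing one letter of $z^n$ changes each of $P(m_k|z^n)$, $P(z^n,m_{\mc S})$ and $P(y_0^n,m_{\mc S})$ by a bounded factor. So it changes $F$ by $O(1)$.

Under $P$, the law of $M_{\mc K}$ given $(Z^n,Y_{\mc K,L},V_{\mc K}^N)$ does not depend on $Z_L$. The conditional laws of Step 3 therefore satisfy the hypothesis of Proposition~\ref{prop:add}(b) with $\delta=O(\theta)$, and
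\begin{equation}\label{lowerb}
\bar{\mc L}\ge\psi-\gamma-\Lambda\,O(\theta n/N).
\end{equation}

To bound $e_1$, let $\varrho(z^n,m_{\mc S})$ be the ratio $\tP/P$ for the pair $(Z^n,Y_{\mc S}^n)$. It depends on $Y_{\mc S}^n$ only through $m_{\mc S}$. Changing $z_j$ to $a$ multiplies $\varrho$ by
\[
2^{O(\theta)}\,\tE\Big[\prod_{k\notin\mc S}\frac{W_k(Y_{k,j}|a)}{W_k(Y_{k,j}|z_j)}\,\Big|\,z^n,m_{\mc S}\Big].
\]
This expectation is bounded away from $0$ and $\infty$, and it would equal $1$ under $P$. By~\eqref{tc} and Pinsker's inequality, its mean distance from $1$, averaged over $j$, is $O(\sqrt{D/n})$. When $T_1=\{j\}$, the two posteriors in $e_1$ differ exactly by these multipliers and a normalization. Thus $e_1=O(\sqrt\theta)$.

To bound $e_2$, again let $T_1=\{j\}$. Let $\rho$ and $\rho'$ be the posteriors of $Y_{k,j}$ given $(A_{k,1},Z^n)$ and given $(M_k^+,Z^n)$. They are the same under $P$ and $\tP$, since $\tP/P$ depends only on $(Z^n,M_{\mc K})$. By Bayes' rule,
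\[
\sigma_{k,1}(a)\propto p(a)\sum_y\rho(y)\frac{W_k(y|a)}{W_k(y|Z_j)},
\]
and $\sigma'_{k,1}$ is obtained from $\rho'$ in the same way. This map is Lipschitz and its values are bounded below. Hence $D(\sigma_{k,1}\|\sigma'_{k,1})=O(D(\rho\|\rho'))$, and so
\[
e_2=O\big(\tilde u(s)-\tilde u(s+N-1)\big),
\]
where $\tilde u(s)=\sum_k\avg\tH(Y_{k,T_1}|M_k,Y_{k,J},Z^n)$ is non-increasing and $O(1)$.

Take $N=\lfloor\gamma^2n/r\rfloor$. By telescoping, some $s\le\gamma n$ gives $re_2=O(\gamma)$. For small $\theta$ and large $n$, \eqref{master} and~\eqref{lowerb} now yield~\eqref{goal}. \qed

\subsection{Proof of Proposition~\ref{prop:add}}\label{sec:add}

Let $D=D(\tP\|P)$ and $B_i=(Y_{\mc K,i},V_{\mc K,i})$, and fix $\eta>0$. Start with $J=\emptyset$. Add an index $i$ to $J$ whenever it violates
\begin{equation}\label{wring}
D(\tP_{B_i|Z^N,B_J}\|P_{B_i|Z^N,B_J})\le\eta .
\end{equation}
By the chain rule this stops with $|J|\le D/\eta$, and then~\eqref{wring} holds for all $i$. Write $\Pi=B_J$ and $\Pi_k=(Y_{k,J},V_{k,J})$. Let $\tilde\nu_i$ and $\nu_i$ be the laws of $B_i$ given $(Z^N,\Pi)$ under $\tP$ and $P$. By locality, $\nu_i=\prod_k\nu_{k,i}$, where $\nu_{k,i}$ is the law of $(Y_{k,i},V_{k,i})$ given $(Z^N,\Pi_k)$.

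For $a\in\mc Z$ and a law $\nu$ of $(Y_{\mc K},V_{\mc K})$, define
\[
g(a,\nu)=\Ex_\nu\,d(a,V_{\mc K})+\textstyle\sum_k\mu_kI_\nu(Y_k;V_k).
\]
This function is non-negative, bounded and uniformly continuous. By~\eqref{tc},
\begin{align*}
&\textstyle\sum_i\tI(Y_{k,i};V_{k,i}|Z^N,\Pi)\\
&\qquad\le\textstyle\sum_i\tH(Y_{k,i}|Z^N)-\tH(Y_k^N|V_k^N,Z^N,\Pi)\\
&\qquad\le\tI(Y_k^N;V_k^N|Z^N)+D+\tH(\Pi).
\end{align*}
Consequently
\begin{equation}\label{gbound}
\frac1N\sum_i\tE\,g(Z_i,\tilde\nu_i)\le\mc L(\tP)+\frac{K(D+\tH(\Pi))}{N}.
\end{equation}

\subsubsection{Proof of part (a)}
A \emph{combinatorial line} is a family of strings $\ell(a)$, $a\in\mc Z$, that agree outside a non-empty set $\Omega$ of positions, with $\ell(a)$ equal to $a$ throughout $\Omega$.

\begin{lemma}[Density Hales--Jewett theorem~\cite{FK91,P12}]\label{dhj}
For every finite set $\mc Z$ and every $c>0$ there is $h$ such that every subset of $\mc Z^h$ with at least $c|\mc Z|^h$ elements contains a combinatorial line.
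\end{lemma}

After rescaling $\gamma$, it suffices to rule out $\mc L(\tP)<\psi_d-10\gamma$ for large $N$. Assume this inequality. Here all constants may depend on $d,\gamma,D_0$, but not on $N$, $P$ or $\tP$.

\emph{Step 1: a dense set of strings.}
By~\eqref{wring} and Pinsker's inequality, we can choose $\eta$ so that replacing $\tilde\nu_i$ by $\nu_i$ changes the left side of~\eqref{gbound} by at most $\gamma$. Then $\Pi$ takes a bounded number of values. For large $N$, the variable $\bar g=N^{-1}\sum_ig(Z_i,\nu_i)$ satisfies $\tE\bar g\le\psi_d-8\gamma$. The event $\{\bar g\le\psi_d-7\gamma\}$ thus has $\tP$-probability at least $\gamma/\psi_d$. By data processing, its $P$-probability is at least $2^{-(D_0+1)\psi_d/\gamma}$.

So there are a value $\pi$ of $\Pi$ and a constant $c>0$ for which
\[
\mc A=\{z\in\mc Z^N:\ P(\pi|z)\ge c,\ \bar g(z,\pi)\le\psi_d-7\gamma\}
\]
has $p^N(\mc A)\ge c$. Fix this $\pi$. Put $g_i(z)=g(z_i,\nu_i)$ for $z\in\mc A$, and $g_i(z)=0$ otherwise. Let $\bar g_a(z)$ be the mean of $g_i(z)$ over the positions with $z_i=a$.

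Discard from $\mc A$ the strings whose type is not close to $p$, and split the rest according to the values $\bar g_a(z)$ rounded to multiples of $\gamma$. We get numbers $t_a$ and a set $\mc A'\subseteq\mc A$, with $p^N(\mc A')\ge c'$ for a constant $c'>0$, such that
\begin{equation}\label{ta}
|\bar g_a(z)-t_a|\le\gamma\ \text{ on }\mc A',\qquad\sum_ap(a)t_a\le\psi_d-5\gamma .
\end{equation}

\emph{Step 2: few positions are influential.}
For $f:\mc Y_k^N\to[0,1]$, let $f[z]=\Ex[f(Y_k^N)|Z^N=z]$. Let $f[z;j,y]$ be the same expectation with the $j$th argument of $f$ set to $y$. It does not depend on $z_j$. The $Y_{k,j}$ are independent given $z$, so Bessel's inequality gives
\[
\sum_j\sum_yW_k(y|z_j)\big(f[z;j,y]-f[z]\big)^2\le1 .
\]
Fix $\zeta>0$. Call $j$ \emph{influential} for $(f,z)$ if $|f[z;j,y]-f[z]|>\zeta$ for some $y$ with $W_k(y|z_j)>0$. Every pair $(f,z)$ has $O(\zeta^{-2})$ influential positions.

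Suppose that $z,z'$ differ only at $j$, that $j$ is influential for neither, and that $W_k(\cdot|z_j)$ and $W_k(\cdot|z'_j)$ have a common point $y$ in their supports. Comparing with $f[z;j,y]$ shows
\begin{equation}\label{step}
|f[z]-f[z']|\le2\zeta .
\end{equation}
We use this for the functions
\begin{align*}
f_k(y^N)&=P(\Pi_k=\pi_k\mid Y_k^N=y^N),\\
f_{k,i,y,v}(y^N)&=P(\Pi_k=\pi_k,V_{k,i}=v\mid Y_k^N=\hat y^N),
\end{align*}
where $\hat y^N$ is $y^N$ with its $i$th letter set to $y$. On $\mc A$ we have $f_k[z]\ge c$ and
\begin{equation}\label{nu}
\begin{aligned}
\nu_{k,i}(y,v)&=W_k(y|z_i)\,f_{k,i,y,v}[z]/f_k[z],\\
\textstyle\sum_vf_{k,i,y,v}[z]&=f_k[z;i,y].
\end{aligned}
\end{equation}

\emph{Step 3: a random subspace.}
Take $h$ from Lemma~\ref{dhj} for density $c'/2$, and then a large constant $m$. Draw $z\sim p^N$ and, independently, uniformly random disjoint sets $I_1,\ldots,I_h$ of $m$ positions each. Let $I$ be their union. For $u\in\mc Z^h$, obtain $z(u)$ from $z$ by writing $u_t$ throughout $I_t$, for every $t$. We claim that for large $N$ some outcome has the following three properties.
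\begin{enumerate}
\item[(i)] $z(u)\in\mc A'$ for at least a fraction $c'/2$ of all $u$.
\item[(ii)] For all $u$ and $t$, the mean of $g_i(z(u))$ over $i\in I_t$ is within $\gamma$ of $\bar g_{u_t}(z(u))$.
\item[(iii)] If $z'$ agrees with $z$ outside $I$ and $i,j\in I$, then $j$ is not influential for any $(f_k,z')$ or $(f_{k,i,y,v},z')$.
\end{enumerate}

For (i), the density of $z(u)$ with respect to $p^N$ at a string $w$ is
\[
\Pr\{w\text{ equals }u_t\text{ on }I_t\text{ for all }t\}\Big/\prod_tp(u_t)^m .
\]
It tends to $1$ as $N\to\infty$ and the type of $w$ tends to $p$. So the expected fraction in (i) is at least $c'-o(1)$, and (i) has probability at least $c'/2-o(1)$.

For (ii), given $z(u)=w$, the set $I_t$ is a uniformly random $m$-subset of $\{i:w_i=u_t\}$. By Chebyshev's inequality and a union bound, (ii) fails with probability $O(h|\mc Z|^h/(m\gamma^2))$. Choose $m$ to make this at most $c'/4$.

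For (iii), list the positions of $I$ in random order and fix the letters of $z'$ on this list. The pair formed by $z'$ and the list has density at most $(\min_ap(a))^{-mh}$ with respect to the law under which they are independent and $z'\sim p^N$. Under that law, Step 2 shows that each of the boundedly many violations has probability $O(1/(\zeta^2N))$. Here we also use that $i$ is never influential for $f_{k,i,y,v}$. So (iii) fails with probability $o(1)$ for every fixed $\zeta$, and the claim follows.

\emph{Step 4: extraction of test channels.}
By (i) and Lemma~\ref{dhj}, $\mc A'$ contains a line $\ell$ whose set $\Omega$ is a union of sets $I_t$. By (ii) and~\eqref{ta}, for each $a$ the mean of $g_i(\ell(a))$ over $i\in\Omega$ is at most $t_a+2\gamma$. So some $i\in\Omega$ satisfies
\begin{equation}\label{low}
\textstyle\sum_ap(a)\,g_i(\ell(a))\le\psi_d-3\gamma .
\end{equation}
For each $k$ and $y\in\mc Y_k$, pick a letter $a_y$ with $W_k(y|a_y)>0$, and define the channel
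\[
\kappa_k(v|y)=f_{k,i,y,v}[\ell(a_y)]\big/f_k[\ell(a_y);i,y].
\]
By (iii) the denominator is at least $c-\zeta$.

Let $a$ be any letter with $W_k(y|a)>0$. Pass from $\ell(a)$ to $\ell(a_y)$ by changing the positions of $\Omega$ one at a time. By (iii) and~\eqref{step},
\[
\big|f_{k,i,y,v}[\ell(a)]-f_{k,i,y,v}[\ell(a_y)]\big|\le2mh\zeta .
\]
Also $|f_k[\ell(a)]-f_k[\ell(a);i,y]|\le\zeta$. By~\eqref{nu}, at the string $\ell(a)$ we therefore have
\[
\nu_{k,i}(y,v)=W_k(y|a)\,\kappa_k(v|y)+O(mh\zeta/c).
\]
This also holds trivially when $W_k(y|a)=0$.

The channels $\kappa_k$ do not depend on $a$, and $m,h,c$ do not depend on $\zeta$. Take $\zeta$ small. By continuity of $g$, the left side of~\eqref{low} is then within $\gamma$ of the objective in $\psi_d$ evaluated at $(\kappa_k)_k$. It is thus at least $\psi_d-\gamma$, a contradiction. \qed

\subsubsection{Proof of part (b)}
For a law $\omega$ of $(Z,Y_{\mc K},V_{\mc K})$, let $G(\omega)$ be the objective in the definition of $\psi_d$, evaluated under $\omega$. Put
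\begin{align*}
\Theta(\omega)={}&D(\omega_{Z|Y_{\mc K},V_{\mc K}}\|P_{Z|Y_{\mc K}})+D(\omega_{Y_{\mc K}|Z}\|P_{Y_{\mc K}|Z})\\
&+D\big(\omega_{Y_{\mc K},V_{\mc K}|Z}\,\big\|\textstyle\prod_k\omega_{Y_k,V_k|Z}\big).
\end{align*}
By positivity, $\Theta$ is continuous.

Suppose that $\Theta(\omega)=0$. The first two terms give $\omega(y_{\mc K})/P(y_{\mc K})=\omega(z)/p(z)$ for all $y_{\mc K}$ and $z$, so both ratios equal $1$. Hence $\omega=P_{Z,Y_{\mc K}}\,\omega_{V_{\mc K}|Y_{\mc K}}$. The third term makes the last factor a product of channels, so $G(\omega)\ge\psi_d$. By compactness there is $\Lambda_0$ such that
\begin{equation}\label{pen}
G(\omega)\ge\psi_d-\gamma/2-\Lambda_0\Theta(\omega)\quad\text{for all }\omega .
\end{equation}

Take $\eta=\gamma/(2\Lambda_0)$ in~\eqref{wring}. Apply~\eqref{pen} to the law of $(Z_i,B_i)$ given $(Z_{-i},\Pi)$ under $\tP$, and average over the conditioning and over $i$. The average of $G$ is the left side of~\eqref{gbound}.

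Under $P$, the law of $Z_i$ given all other variables is $P_{Z|Y_{\mc K}}$. Under $\tP$ it is at most $2^\delta$ times this, so the first term of $\Theta$ is at most $\delta$. The second term has average at most
\[
\frac1ND\big(\tP_{Y_{\mc K}^N|Z^N,\Pi}\,\big\|\,P_{Y_{\mc K}^N|Z^N}\big)\le\frac{D+\tH(\Pi)}N .
\]
The third has average at most $\eta$, by~\eqref{wring} and the product form of $\nu_i$. Since $\tH(\Pi)=O(D/\eta)$, the claim follows from~\eqref{gbound}. \qed

\subsection{Proof of Corollary~\ref{cor}}\label{sec:cor}

i) Accept $H_0$ when $q(X^n)\ge2^{-n\Delta}$ and $P(X^n|Y_0^n)\le2^{-n(H(X|Y_0)-\delta)}$. At most $2^{n\Delta}$ strings meet the first condition, so the Type II exponent is at least $H(X|Y_0)-\Delta-\delta$. For small $\delta$ this is still outside $\mc R_{\mathrm{HT}}$. The second condition has probability tending to one, and Theorem~\ref{thm:main} applies.

ii) We use the coupling of~\cite{CW14}. At the given rates, the distortion pairs in~\eqref{BT} form a closed convex set that is closed upwards. So there are a pmf $(t_1,t_2)$ and $\delta>0$ such that all auxiliary variables meeting the rate constraints satisfy
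\[
\textstyle\sum_kt_kH(Y_k|U_1,U_2,Q)>\sum_kt_k\Delta_k+3\delta .
\]
Let $B\sim(t_1,t_2)$ be independent of the source, put $X=(B,Y_B)$, and let $Y_0$ be constant. Then~\eqref{markov} holds. By~\cite[Section 3]{CW14}, the region~\eqref{region} is equally described by the rate constraints in~\eqref{BT} together with $E\le I(U_1,U_2;X|Q)$. Hence part i) applies with $\Delta=H(B)+\sum_kt_k\Delta_k+2\delta$.

Let $q$ be the product over $i$ of the pmfs
\[
(k,y)\mapsto t_k\big(2^{-\delta}q_{k,i}(y)+(1-2^{-\delta})/|\mc Y_k|\big).
\]
Fix source strings on which the two-encoder code meets both distortion levels. Then $-\log q(X^n)$ is a sum of bounded independent terms with mean at most $n(\Delta-\delta)$. It is at most $n\Delta$ with probability tending to one, uniformly in these strings. The claim now follows from part i). \qed

\subsection{Proof of Theorem~\ref{thm:game}}\label{sec:game}

We may assume that all answers lie in $\{1,\ldots,m\}$ with $m\ge2$. Sensor $k$ observes $Y_k=(q_k,S_k)$, where $S_k\in\{\pm1\}^m$. Draw the questions $q$. Independently, draw a uniform mode in $\{1,2,3\}$ and a uniform answer tuple $a$. All three are included in $Y_0$. The rest of the source depends on the mode.
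\begin{enumerate}
\item The $S_k$ are independent and uniform, $Y_0$ also contains the unordered pairs $\{S_k,-S_k\}$, and $X=S_{\mc K}$.
\item The $S_k$ are independent and uniform, and $X=(S_k(a_k))_k$.
\item The $S_k$ are independent and uniform, except that they are conditioned on $\prod_kS_k(a_k)=1$ if $a$ loses on $q$. Here $X=S_{\mc K}$.
\end{enumerate}
Condition~\eqref{markov} holds, and each $S_k$ is uniform given $q$, $a$ and the mode. Put $R_k=1$ for all $k$, and $E^*=K(2+1/m)/3$.

\subsubsection{The tuple $(\dv R,E^*)$ is outside the region}
Suppose that it satisfies~\eqref{region}. For fixed values of $(Q,q_k)$, let $t_k=I(U_k;S_k)$, and let $t$ be the mean of $\sum_kt_k$. Sensor $k$ contributes at most $\min(1,t_k)$, $t_k/m$ and $t_k$ to $I(U_{\mc K};X|Y_0,Q)$ in the three modes. In mode 2 it contributes at least $t_k(1-1/m)$ to $I(Y_k;U_k|Z,Q)$. The constraints for $\mc S=\mc K$ and $\mc S=\emptyset$ give
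\[
E^*\le t(2+1/m)/3,\qquad E^*\le K-t(1-1/m)/3 .
\]
So $t=K$, and all the bounds just used are equalities.

Equality in mode 1 forces $t_k=1$ always, and then no posterior of $S_k$ given $U_k$ charges two opposite vectors. Equality in mode 2 makes every such posterior a product over the $m$ coordinates. Together, these show that every posterior has a deterministic coordinate. Equality in mode 3 makes the $U_k$ independent given $(Q,q,a)$ in that mode.

Fix a value of $Q$. For each $k$ and $q_k$, choose an output $u_k$ of positive probability and a deterministic coordinate $a_k(q_k)$ of its posterior. Suppose that these answers lose on some $q$ of positive probability. For this $q$ and $a$, in mode 3,
\[
P(u_1,\ldots,u_K)=\prod_kP(u_k)\cdot\Big(1+\prod_k\Ex[S_k(a_k)|u_k]\Big).
\]
The last factor is $0$ or $2$, contrary to independence. So the answers always win, contrary to $\mathrm{val}(\mc G)<1$. As the region is closed, $(\dv R,E)\notin\mc R_{\mathrm{HT}}$ for some $E<E^*$.

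\subsubsection{A test from a strategy}
Sensor $k$ computes its answers $a_{k,i}$ under an optimal deterministic strategy for $\mc G^n$, and sends the $n$ signs $S_{k,i}(a_{k,i})$. The detector knows the questions, and hence the answers. It can compare with $X^n$ all signs sent in modes 1 and 3, and those in mode 2 for which the answer equals the drawn index. It accepts if all $n$ games are won, at least $nE$ signs can be compared, and all of these agree.

Under $H_0$ the signs always agree. Given the questions, the number of comparable signs is at least $nE$ with probability $1-o(1)$, uniformly. So the test accepts with probability $(1-o(1))\,\mathrm{val}(\mc G^n)$.

Under $H_1$, condition on $(X^n,Y_0^n)$ and suppose that all games are won. The comparable signs are then independent and uniform. In mode 3 this is because a winning tuple differs from every losing one. The Type II error is therefore at most $2^{-nE}$. \qed

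\subsection{Proof of Theorem~\ref{thm:gauss}}\label{sec:gauss}

We simulate the Gaussian source from a positive finite one. Let $f$ and $f_1$ be the densities under $H_0$ and $H_1$. For $\lambda$ and $\mu$ as in~\eqref{psi}, put
\[
\varphi(f)=\sup\Big\{\sum_{\mc S}\lambda_{\mc S}I(U_{\mc S};X|Y_0)-\sum_k\mu_kI(Y_k;U_k|Z)\Big\},
\]
where the supremum is over test channels with finitely many outputs. The tuples satisfying~\eqref{region} are achievable~\cite{RW12,ZE19}. Separation therefore gives $\lambda$ and $\delta>0$ with
\begin{equation}\label{gsep}
E-4\delta-\textstyle\sum_k\mu_kR_k>\varphi(f).
\end{equation}

\subsubsection{A finite source}
Let $t$ be a large integer. Restrict the coordinates of $Y_0$ to $[-t,t]$ and all other coordinates to $[-Ct,Ct]$. For a sufficiently large fixed integer $C$, the second restriction has conditional probability $1-O(1/t)$, uniformly over the allowed values of $Y_0$. Divide this box into cubes of side $t^{-2}$. Let $f'$ be the probability density on the box that is proportional, on each cube, to the value of $f$ at its center.

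Under $f'$ the cube indices form a finite source that satisfies~\eqref{markov} and has positive channels. Since $\log f$ is quadratic, $f'=(1+O(1/t))f$ on the box. By the choice of $C$, the same holds for the marginal densities of $Y_0$. Hence the $H_1$ density associated with $f'$ satisfies
\[
f_1'=\frac{f'(x,y_0)f'(y_0,y_{\mc K})}{f'(y_0)}\le(1+O(1/t))f_1 .
\]
We can also write $f=(1-\eta)f'+\eta f''$, with $f''$ a density and $0<\eta=O(1/t)$.

Optimal test channels for the finite source have $t^{O(1)}$ outputs. Extend them arbitrarily outside the box. Each term of $\varphi$ is a difference of conditional entropies of their outputs. These entropies change by $O(t^{-1}\log t)$ when $f'$ is replaced by the mixture $f$. So $\varphi(f')\le\varphi(f)+\delta$ for large $t$. By~\eqref{gsep}, $(\dv R,E-3\delta)$ is outside the region of the finite source.

\subsubsection{Simulation}
Take a Gaussian scheme with parameters $(\dv R,E)$ and acceptance probability $\alpha$ under $H_0$. Using shared randomness, the terminals of the finite problem mark each time with probability $\eta$. At a marked time they substitute a common sample from $f''$. At every other time, each terminal replaces its index by a uniform point of the corresponding cube. They then run the Gaussian scheme. The detector additionally rejects if more than $2\eta n$ times are marked, or if the sum of $\log^+(f/f_1)$ over the marked times exceeds $\delta n$.

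Under $H_0$ the simulated letters are i.i.d.\ with density $f$. The contribution of one time to the above sum has mean $O(\sqrt\eta)$, by the Cauchy--Schwarz inequality, and has a finite exponential moment. For a fixed large $t$, the new acceptance probability is thus $\alpha'\ge\alpha-2^{-c_1n}$ for some $c_1>0$ and all large $n$.

Under $H_1$, fix a pattern of marks. Since $\eta f''\le f$, the joint density of this pattern and the letters is at most $(1+O(1/t))^n2^{\delta n}\prod_if_1$ on the acceptance set. Summing over the patterns with at most $2\eta n$ marks bounds the Type II error by $\beta'=2^{-n(E-2\delta)}$, provided $t$ is large.

Suppose that $\alpha'\ge2^{1-\delta n}$. Let $\hat\alpha$ and $\hat\beta$ be the acceptance probabilities under the two hypotheses for a given value of all the added randomness. The mean of $\hat\alpha-\alpha'\hat\beta/(2\beta')$ is at least $\alpha'/2$. So some value gives a deterministic scheme with
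\[
\hat\alpha\ge\alpha'/2,\qquad\hat\beta\le2\beta'/\alpha'\le2^{-n(E-3\delta)} .
\]
By Theorem~\ref{thm:exp}, $\hat\alpha$ is exponentially small. In either case $\alpha'$, and hence $\alpha$, is exponentially small, uniformly over the Gaussian schemes. \qed

\begin{thebibliography}{99}

\bibitem{AC86} R.~Ahlswede and I.~Csisz\'ar, ``Hypothesis testing with communication constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, 1986.

\bibitem{RW12} M.~S. Rahman and A.~B. Wagner, ``On the optimality of binning for distributed hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{ZE19} A.~Zaidi and I.~Estella Aguerri, ``Optimal rate-exponent region for a class of hypothesis testing against conditional independence problems,'' arXiv:1904.03028.

\bibitem{Z21} A.~Zaidi, ``Rate-exponent region for a class of distributed hypothesis testing against conditional independence problems,'' arXiv:2107.05538.

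\bibitem{CW14} T.~A. Courtade and T.~Weissman, ``Multiterminal source coding under logarithmic loss,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1110.3069.

\bibitem{SP92} H.~M.~H. Shalaby and A.~Papamarcou, ``Multiterminal detection with zero-rate data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, 1992.

\bibitem{SG20} S.~Sreekumar and D.~G\"und\"uz, ``Strong converse for testing against independence over a noisy channel,'' arXiv:2004.00775.

\bibitem{CZT19} D.~Cao, L.~Zhou, and V.~Y.~F. Tan, ``Strong converse for hypothesis testing against independence over a two-hop network,'' arXiv:1808.05366.

\bibitem{HWS22} M.~Hamad, M.~Wigger, and M.~Sarkiss, ``Strong converses using change of measure and asymptotic Markov chains,'' arXiv:2205.08910.

\bibitem{LHV20} J.~Liu, R.~van Handel, and S.~Verd\'u, ``Second-order converses via reverse hypercontractivity,'' \emph{Math. Stat. Learn.}, vol.~2, 2019.

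\bibitem{TW20} H.~Tyagi and S.~Watanabe, ``Strong converse using change of measure arguments,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.

\bibitem{WA08} A.~B. Wagner and V.~Anantharam, ``An improved outer bound for multiterminal source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{D81} G.~Dueck, ``The strong converse to the coding theorem for the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.}, vol.~6, 1981.

\bibitem{A82} R.~Ahlswede, ``An elementary proof of the strong converse theorem for the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.}, vol.~7, 1982.

\bibitem{M08} A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, 2008.

\bibitem{V96} O.~Verbitsky, ``Towards the parallel repetition conjecture,'' \emph{Theoret. Comput. Sci.}, vol.~157, 1996.

\bibitem{R98} R.~Raz, ``A parallel repetition theorem,'' \emph{SIAM J. Comput.}, vol.~27, 1998.

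\bibitem{DHVY17} I.~Dinur, P.~Harsha, R.~Venkat, and H.~Yuen, ``Multiplayer parallel repetition for expanding games,'' in \emph{Proc. ITCS}, 2017.

\bibitem{H78} T.~S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Inform. and Control}, vol.~36, 1978.

\bibitem{FK91} H.~Furstenberg and Y.~Katznelson, ``A density version of the Hales--Jewett theorem,'' \emph{J. Anal. Math.}, vol.~57, 1991.

\bibitem{P12} D.~H.~J. Polymath, ``A new proof of the density Hales--Jewett theorem,'' \emph{Ann. of Math.}, vol.~175, 2012.

\end{thebibliography}
\end{document}
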